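\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Stability of negative ionization fronts:
arbitrary wave numbers, weak fields and curved fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a planar negative ionization front without electron diffusion, the growth
rate $s(k)$ of transversal perturbations is known from numerics and from its
limits for small and large $k$. We prove that an unstable mode exists for every
$k$, and we bound its growth rate. The mode is unique for small and for large
$k$, and for all $k$ in sufficiently strong fields. We derive the first
corrections to both limits. In weak fields we obtain the dispersion relation in
closed form with a controlled error; it contains a wide regime $s\propto\sqrt k$
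far above the Laplacian growth rate. Finally, we prove the conjecture of
Array\'as and Ebert on short waves on curved fronts, for closed advancing fronts
of arbitrary shape and time dependence.
\end{abstract}

\maketitle

\section{Introduction}

The head of a negative streamer is bounded by an ionization front that carries a
layer of space charge. If this layer is replaced by an equipotential surface
\cite{Firsov}, the surface has a Laplacian instability, which has been proposed
as the origin of branching \cite{AEH}. Array\'as and Ebert \cite{AE} asked how
the inner structure of the layer changes the instability when electron diffusion
is neglected. For a planar front in a far field of strength $v$, they calculated
the growth rate numerically at $v=1$, and they derived by formal asymptotic
arguments that
\begin{equation}
s=vk\quad\mbox{for }k\ll\alpha/2,\qquad s=f/2\quad\mbox{for }k\gg\alpha/2 .
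\label{old}
\end{equation}
Here $\alpha=\alpha(v)$ is the impact ionization coefficient and $f=v\alpha$.
They also conjectured that short waves on a curved front grow with rate
$(a+b)/2$, where $a$ and $b$ are the slopes of the field on the two sides of the
front.

Later work has mainly followed two lines. One adds diffusion \cite{AFT,DEM}; in
particular, Derks, Ebert and Meulenbroek \cite{DEM} computed dispersion curves
with an Evans function and analyzed their two ends. The other replaces the front
by an interface with a potential jump \cite{MES,Brau}, with curvature corrections
\cite{BDE}, or with a surface charge and finite conductivity \cite{AFJ,AF}.
Fronts in a preionized medium have been treated as well \cite{Kyu}. To our
knowledge, none of this work establishes the existence or uniqueness of the
unstable mode of \cite{AE}, determines the range of validity of (\ref{old}), or
proves the conjecture.

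We state our results first. They hold for any smooth nondecreasing ionization
coefficient.

(i) For every $k>0$ there is a real growth rate $s>0$, and every real growth rate
obeys
\begin{equation}
s<f/2,\qquad s(s+vk)<fvk .
\label{res1}
\end{equation}

(ii) There is no other growth rate in the half plane $\re s>0$ if the explicit
criterion (\ref{crit}) holds. It holds for small $k$ and for large $k$ in any
field, and for all $k$ in sufficiently strong Townsend fields.

(iii) With $c_0$ and $c_\infty$ given in (\ref{smallk}) and (\ref{largek}),
\begin{equation}
s=vk\left[1-c_0\frac k\alpha+O(k^2)\right],\qquad
s=\frac f2\left[1-c_\infty\frac\alpha k+O(k^{-2})\right]
\label{res3}
\end{equation}
for $k\to0$ and $k\to\infty$, respectively.

(iv) Let $\eps=f^{-1}\int_0^v\alpha(w)\,dw$, which is small in weak Townsend
fields. The growth rate with the largest real part is
\begin{equation}
s\simeq\frac v2\left(\sqrt{k^2+2\alpha k}-k\right)
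\qquad\mbox{for }\eps^2\alpha\ll k\ll\alpha/\eps ,
\label{res4}
\end{equation}
with an error bound that is uniform in the ionization law. For
$\eps^2\alpha\ll k\ll\alpha$ this is $v\sqrt{\alpha k/2}\gg vk$, so the range of
the first asymptote in (\ref{old}) is much overestimated in weak fields.
Moreover, the dispersion curve is then not monotonic.

(v) The conjectured rate $(a+b)/2$ is correct on every smooth closed advancing
front, and the resulting amplification has the closed form (\ref{gain}).

In Sec.~II we recall the model and its planar front. In Sec.~III we linearize
about an arbitrary front and reduce the planar problem to the zeros of one
analytic function. Section~IV contains the derivation of (i)--(iv) and a physical
interpretation. Curved fronts are treated in Sec.~V, and Sec.~VI lists what
remains open.

\section{Minimal streamer model and its planar front}

\subsection{The model}

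With the electron drift velocity $\bu=-{\bf E}=\nabla\phi$, the densities
$\sigma$ of electrons and $\rho$ of ions obey
\begin{equation}
\partial_t\sigma+\nabla\cdot(\sigma\bu)=\sigma f(|\bu|),\qquad
\partial_t\rho=\sigma f(|\bu|),\qquad \nabla\cdot\bu=\sigma-\rho ,
\label{model}
\end{equation}
where $f(u)=u\alpha(u)$. We assume that $\alpha$ is twice continuously
differentiable and nondecreasing, with $\alpha(0)=0<\alpha(v)$. The standard
example is the Townsend law $\alpha(u)=e^{-1/u}$.

For planar fronts we measure fields in units of $v$, lengths in units of
$1/\alpha(v)$, and rates and densities in units of $f(v)$. Then $\alpha(1)=1$,
and the Townsend law becomes $\alpha(u)=\exp[-(1/u-1)/v]$.

\subsection{Properties of the planar shock front}

Let $x=t-z$ be the distance behind the front. A prime denotes $d/dx$, an index
$u$ denotes $d/du$, and integrals without limits run over $0<x<\infty$. Ahead of
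the front $u=1$ and $\sigma=\rho=0$. Behind it \cite{ESC,AE},
\begin{equation}
u'=-\sigma u,\qquad \rho=\int_u^1\alpha(w)\,dw,\qquad \sigma=\rho/h,
\qquad h=1-u .
\label{front}
\end{equation}
We also use
\begin{equation}
q=\sigma-\rho=\sigma u=h',\qquad g=\sigma-f .
\end{equation}

Since $\sigma$ is the mean of $\alpha$ over $[u,1]$, it decreases from
$\sigma(0)=1$ to $\sigma(\infty)=\eps=\int_0^1\alpha\,du$, and
$\sigma\ge\alpha$. It follows that
\begin{equation}
0\le f\le q\le\sigma\le q+\eps,\qquad 0\le g\le\sigma,\qquad u\le e^{-\eps x}.
\label{ineq}
\end{equation}
The functions $f$ and $q$ decrease with $x$, while $\rho$ and $h$ increase. The
derivatives $\sigma'$ and $f'$ are $O(u)$. From $\rho'=\sigma f$ we get
$h\sigma'=\sigma(f-q)$, and hence
\begin{equation}
hq'=-gq,\qquad -f'=\sigma f+uq\alpha_u .
\label{ident}
\end{equation}

\section{Set-up of the stability problem}

\subsection{Equations of motion for an arbitrary front}

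Let the electrons fill a region $\Omega(t)$ with boundary $\Gamma(t)$ and outer
normal $\nu$, and let $\sigma=\rho=0$ outside. The front $\Gamma$ moves with
$\bu$, and we assume that it advances, $u_\nu=\bu\cdot\nu>0$. Then $\rho=0$ on
$\Gamma$. Let $a$ and $b$ be the inner and outer limits of
$\nu\cdot(\nu\cdot\nabla)\bu$. Since $\bu$ is continuous, its tangential
derivatives do not jump, and (\ref{model}) gives
\begin{equation}
a-b=\sigma\qquad\mbox{on }\Gamma .
\label{jump}
\end{equation}

We denote the normal displacement of the front by $\eta$, and the perturbations
at fixed position by $\sigma_1,\rho_1,\phi_1$. With
$d_t=\partial_t+\bu\cdot\nabla$, the linearized equations are
\begin{align}
d_t\sigma_1&=(f+\rho-2\sigma)\sigma_1+\sigma\rho_1
+(\sigma\nabla_{\bu}f-\nabla\sigma)\cdot\nabla\phi_1 &&\mbox{in }\Omega,
\label{lin1}\\
\partial_t\rho_1&=f\sigma_1+\sigma\nabla_{\bu}f\cdot\nabla\phi_1
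&&\mbox{in }\Omega,\label{lin2}\\
\nabla^2\phi_1&=(\sigma_1-\rho_1)1_\Omega+\sigma\eta\,\delta_\Gamma ,
\label{lin3}\\
\rho_1&=\sigma f\eta/u_\nu,\qquad d_t\eta=b\eta+\partial_\nu\phi_1^{\rm out}
&&\mbox{on }\Gamma .\label{lin4}
\end{align}
The first condition in (\ref{lin4}) says that the ion density vanishes on the
displaced front; note that $u_\nu\partial_\nu\rho=-\sigma f$. For the second,
write the front as $F=0$ and linearize $d_tF=0$ with the outer field, using
$F_1=-\eta|\nabla F|$ and $d_t|\nabla F|=-b|\nabla F|$.

\subsection{Fourier modes of the planar front}

For the planar front $b=0$. We take perturbations proportional to
$e^{st+ikx_\perp}$ with $k>0$. Writing $\phi(x)$ for the amplitude of $\phi_1$,
$P=\phi'$ and $Q=\sigma_1-\rho_1$, we have for $x>0$
\begin{align}
h\sigma_1'+(s+\sigma+q-f)\sigma_1&=\sigma\rho_1-(\sigma'+\sigma f_u)P,
\label{pl1}\\
\rho_1'+s\rho_1&=f\sigma_1-\sigma f_uP,\label{pl2}\\
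\phi''-k^2\phi&=Q .\label{pl3}
\end{align}
Ahead of the front $\phi\propto e^{kx}$. For $\eta=1$,
Eqs.~(\ref{lin3}) and (\ref{lin4}) give
\begin{equation}
\phi(0)=-s/k,\qquad P(0^+)=1-s,\qquad \rho_1(0)=1 .
\label{data}
\end{equation}

Equation (\ref{pl1}) has exactly one solution that is bounded at $x=0$. Its
modulus at $x$ is at most the supremum of the right-hand side over $[0,x]$,
divided by $\re s+\eps$. Iteration therefore gives a unique solution with the
data (\ref{data}), and only the trivial solution for $\eta=0$. We call $s$ a
\emph{growth rate} if $\re s>0$ and $\sigma_1,\rho_1,\phi$ stay bounded as
$x\to\infty$. This is the eigenvalue problem of \cite{AE}, where the fields are
measured relative to the displaced front.

It is useful to change to the variables
\begin{equation}
K=(s+\sigma)P+Q-u\sigma_1,\qquad L=(s+g)P+hQ=K+u(\rho_1-\alpha P).
\end{equation}
The difference of (\ref{pl1}) and (\ref{pl2}) is charge conservation,
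$Q'+sQ+(\sigma P-u\sigma_1)'=k^2\sigma\phi$. Equation (\ref{pl2}) is equivalent
to $(s+d/dx)(\rho_1-\alpha P)=-\alpha(K+k^2\phi)$. Therefore
\begin{equation}
\begin{aligned}
\phi'&=P,& hP'&=-(s+g)P+k^2h\phi+L,\\
K'&=k^2(s+\sigma)\phi,\qquad& L'&=-(s+\sigma)L+(s+g)(K+k^2\phi),
\end{aligned}
\label{sys}
\end{equation}
with $K(0)=-s^2$ and $L(0)=s(1-s)$. The new variables are bounded exactly when
the old ones are; to recover the bound on $\rho_1$, use (\ref{pl2}) and the
integrability of $f$.

\subsection{The adjoint mode}

We test (\ref{sys}) with a solution of the adjoint system. This is a standard way
to define an Evans function \cite{PW}, and adjoint zero modes of the present model
were used in \cite{BDE}. The quantity $A\phi+hBP+CK+NL$ is independent of $x$ if
\begin{equation}
\begin{aligned}
A'&=-k^2[hB+(s+\sigma)C+(s+g)N],\qquad& (hB)'&=(s+g)B-A,\\
C'&=-(s+g)N,& N'&=(s+\sigma)N-B .
\end{aligned}
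\label{adj}
\end{equation}
We need the solution with $A\simeq e^{-kx}$ at infinity. Put $X=C+N$ and
$S=\sigma'X-f'N$. By (\ref{ident}), the last three equations are solved by
\begin{gather}
hB(x)=\int_x^\infty\frac{q(y)}{q(x)}
\exp\Big(-s\int_x^y\frac{dz}h\Big)A(y)\,dy,\label{B}\\
N(x)=\int_x^\infty\frac{u(y)}{u(x)}e^{-s(y-x)}B(y)\,dy,\qquad
X(x)=\int_x^\infty(B-fN)\,dy .\label{N}
\end{gather}
The derivative of the first equation is then $A''-k^2A=-k^2S$, and for decaying
functions it is equivalent to that equation. So it remains to solve
\begin{equation}
e^{kx}A(x)=1-\frac k2\int_x^\infty\big(1-e^{-2k(y-x)}\big)e^{ky}S(y)\,dy .
\label{A}
\end{equation}

Let $M(x)=\sup_{y\ge x}|e^{ky}A(y)|$, and let $\Phi=\rho+kh=h(\sigma+k)$, an
increasing function. We have $(ue^{-ky})'=-(\sigma+k)ue^{-ky}$, and
$\sigma/(\sigma+k)$ decreases. Hence
$\int_x^\infty qe^{-ky}dy\le q(x)e^{-kx}/[\sigma(x)+k]$. Exchanging integrations
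in (\ref{N}) also gives
$\int_x^\infty\sigma|N|\,dy\le\int_x^\infty|B|\,dy$. For all $\re s>0$ we obtain
\begin{equation}
e^{kx}|B|\le\frac M\Phi,\qquad e^{kx}|N|\le\frac M{(k+\eps)\Phi},\qquad
|X|\le2\int_x^\infty|B|\,dy\le\frac{2Me^{-kx}}{k\Phi}.
\label{est}
\end{equation}
The $n$th term in the iteration of the Volterra equation (\ref{A}) is therefore
bounded by $I_1^n/n!$, where
\begin{equation}
I_1=\int\big(1-e^{-2kx}\big)\left[|\sigma'|+\frac{k|f'|}{2(k+\eps)}\right]
\frac{dx}\Phi<\infty .
\label{I1}
\end{equation}
So the adjoint mode exists, it is analytic in $s$, and
\begin{equation}
|e^{kx}A-1|\le e^{I_1}-1 .
\label{Abound}
\end{equation}
From now on $M$ means $M(0)$.

We note some consequences of the equation for $B$. With $r=\re s$ it gives
$(h|B|)'\ge(r+g)|B|-|A|$. Hence, for any bounded smooth weight $\omega\ge0$,
\begin{equation}
\omega h|B|(x)+\int_x^\infty[(r+g)\omega+h\omega']\,|B|\,dy
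\le\int_x^\infty\omega|A|\,dy .
\label{weight}
\end{equation}
The choice $\omega=1$ shows that $B$ is integrable, so $N(0)$ and $X(0)$ are
finite. By (\ref{B}), $hB\to0$ as $x\to0$. Multiplying the equation for $B$ by
$q$, by $1$ and by $e^{-sy}$ and integrating, we find
\begin{gather}
s\int qB=\int qA,\qquad s\int B=\int(A-gB),\label{id1}\\
s\,u(x)N(x)=\int_x^\infty e^{-s(y-x)}(A-gB)\,dy-hB(x).\label{id2}
\end{gather}

\subsection{The dispersion function}

At $x=0$ the conserved quantity equals $-2s\cD/k$, where
\begin{equation}
2\cD(s)=A(0)+ksC(0)-k(1-s)N(0)=A(0)+ksX(0)-kN(0).
\label{D}
\end{equation}
As $x\to\infty$, the matrix of (\ref{sys}) converges to a matrix with eigenvalues
$k$, $-k$ and $-(s+\eps)$, the last one double. The bounded solutions thus form a
three-dimensional space \cite{CL}. The conserved quantity vanishes on this space,
because the adjoint mode decays, and so its vanishing characterizes the space.
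Hence \emph{the growth rates are exactly the zeros of $\cD$ in $\re s>0$}.

We need a second form of $\cD$. By (\ref{adj}),
$2k\cD=kA(0)-A'(0)-k^2X(0)$, and by (\ref{A}),
$kA(0)-A'(0)=2k-k^2\int e^{kx}S$. Exchanging integrations gives
$X(0)+\int e^{kx}\sigma'X=\int w(B-fN)$, where
\[
w(x)=1+\int_0^xe^{ky}\sigma'\,dy=q+\rho-w_1,\qquad
w_1=\int_0^x(e^{ky}-1)|\sigma'|\,dy .
\]
With (\ref{ident}) and (\ref{id1}) we arrive at
\begin{gather}
\cD=1-\frac{\Psi_0(s)}s-\cR(s),\qquad \Psi_0=\frac k2\int qA,\label{split}\\
\cR=\frac k2\int\Big\{(\rho-w_1)B+
\big[f(\sigma e^{kx}-w)+e^{kx}uq\alpha_u\big]N\Big\}dx .\nonumber
\end{gather}
Here $\sigma e^{kx}-w=k\int_0^x\sigma e^{ky}dy$ lies between $0$ and $e^{kx}-1$,
and $\rho/\Phi\le1/(1+k)$. We apply (\ref{est}) term by term, except in the last
term, where we insert the bound on $B$ into (\ref{N}). The result is
$|\cR|\le e^{I_1}I_2$ with
\begin{equation}
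I_2=\frac1{2(1+k)}+\frac12\int\big(1-e^{-kx}\big)
\left[|\sigma'|+\frac{kf}{k+\eps}\right]\frac{dx}\Phi
+\frac k2\int dx\,q\alpha_u\int_x^\infty e^{-k(y-x)}\frac{u\,dy}\Phi .
\label{I2}
\end{equation}

\section{The dispersion relation of the planar front}

\subsection{Existence and bounds for arbitrary $k$}

Let $s>0$ be real. For large $x$, $A$ is positive. If $A>0$ on $(x,\infty)$, then
$B$, $N$ and $C=\int_x^\infty(s+g)N\,dy$ are positive there, and (\ref{adj})
gives $A'<0$. So $A$ cannot reach zero as $x$ decreases. All four components are
therefore positive everywhere, and $A$ is decreasing.

Equation (\ref{id2}) at $x=0$ now gives $A(0)>s^2N(0)$. From (\ref{adj}) we also
get
\[
\big[e^{-kx}(A-khB-ksN)\big]'
=-ke^{-kx}\big[k(s+\sigma)C+kgN+gB+s(s+\sigma)N\big]<0 ,
\]
so that $A(0)>ksN(0)$. Inserting both inequalities into (\ref{D}) yields
\begin{equation}
2\cD(s)>\big[s\max(s,k)+sk-k\big]N(0).
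\end{equation}
A real zero must therefore satisfy $s<1/2$ and $s(s+k)<k$, which is (\ref{res1}).

On the other hand, $e^{kx}A\ge1/2$ beyond some point that does not depend on $s$.
Hence $\Psi_0$ has a positive lower bound, while $\cR$ is bounded. By
(\ref{split}), $\cD\to-\infty$ as $s\downarrow0$. Since $\cD(1/2)>0$, there is a
real growth rate for every $k>0$.

\subsection{Uniqueness of the unstable mode}

We show that $\cD$ has exactly one zero in $\re s>0$, and that it is real and
simple, if
\begin{equation}
e^{I_1}\big(1+I_2^2\big)<2 .
\label{crit}
\end{equation}
This condition involves only quadratures over the unperturbed front.

Condition (\ref{crit}) is the same as $(e^{I_1}-1)^2+(e^{I_1}I_2)^2<1$. By
(\ref{Abound}), $|\arg\Psi_0|\le\arcsin(e^{I_1}-1)$. Likewise
$|\arg(1-\cR)|\le\arcsin(e^{I_1}I_2)$. The two angles add up to less than
$\pi/2$. Hence $\Psi=\Psi_0/(1-\cR)$ is a bounded analytic map of the right half
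plane into itself. By the Schwarz--Pick lemma, such a map has at most one fixed
point, and $|d\Psi/ds|<1$ there. Since $\cD=(1-\cR)(s-\Psi)/s$, the real zero of
Sec.~IV\,A is the only zero, and it is simple.

To check the criterion, put $z=k/\eps$ and
\[
H(z)=\int_0^1\frac{1-u^z}{1-u}\,du=\sum_{j\ge1}\frac z{j(j+z)}
\le\frac{\zeta(3/2)}2\sqrt z<1.31\sqrt z .
\]
We have $\Phi\ge(\eps+k)(1-e^{-\eps x})$, and $\sigma'$, $f'$, $f$ and $u$ are
$O(e^{-\eps x})$. In the last term of (\ref{I2}) we integrate over $x$ first.
Then every integral term in $I_1$ and $I_2$ is at most a constant, depending on
the ionization law, times $H(2z)/(1+z)$. This is $O(k)$ for $k\to0$ and tends to
zero for $k\to\infty$. The left-hand side of (\ref{crit}) tends to $5/4$ and to
$1$, respectively. So the mode is unique for small and for large $k$.

For an estimate that is uniform in $k$, let
\begin{equation}
\vartheta=\int_0^1\frac{1-\alpha(u)}{1-u}\,du\ \ge\ 1-\eps .
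\end{equation}
The lower bound on $\Phi$ gives $(1-e^{-jkx})/\Phi\le j/\eps$ for $j=1,2$, and
$\int|\sigma'|=\int uq\alpha_u=1-\eps$. We split $|f'|$ as in (\ref{ident}). The
terms with $\sigma'$ and $\alpha_u$ then contribute at most $3\vartheta/\eps$ to
$I_1$. In the term with $\sigma f$ we use $f\le q$,
$\sigma/(\sigma+k)\le1/(1+k)$ and $e^{-kx}\ge u^z$. It contributes at most
\[
\frac{zH(2z)}{2\eps(1+z)^2}<\frac{0.31}\eps ,
\]
because $z^{3/2}/(1+z)^2\le3\sqrt3/16$.

In $I_2$, the first term and the term with $f$ add up to at most
\[
\frac1{2\eps(1+z)}+\frac{zH(z)}{2\eps(1+z)^2}\le\frac1{2\eps}.
\]
The term with $\sigma'$ is at most $\vartheta/(2\eps)$. In the last term we use
$k/\Phi\le1/h$ and $u\,dy\le dh/\eps$, and obtain the bound
$(2\eps)^{-1}\int_0^1\alpha_u\ln(1/h)\,du=\vartheta/(2\eps)$. Altogether,
\begin{equation}
I_1\le\frac{0.31+3\vartheta}\eps,\qquad I_2\le\frac{1+2\vartheta}{2\eps}.
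\end{equation}
If $\vartheta\le1/40$, then $I_1<0.4$ and $I_2<0.54$, and (\ref{crit}) holds for
all $k$. For the Townsend law, $1-\alpha\le\min[1,(1-u)/(vu)]$ gives
$\vartheta\le\ln(1+1/v)+v^{-1}\ln(1+v)$, which tends to zero as $v\to\infty$. This
completes the proof of (ii). The threshold obtained in this way is a crude one.

\subsection{Asymptotics for small $k$}

For $k\to0$ we have $e^{kx}A=1+O(k)$, $\Psi_0=k/2+O(k^2)$ and
$|\cR|\le1/2+O(k)$. So $s$ is exactly of order $k$. Let $\ell=1+\ln(1/h)$. In
(\ref{B}) we use $hq=\rho u$ and
\[
\int_x^\infty q(y)\int_x^y\frac{dz}h\,dy=\int_x^\infty\frac uh\,dz=O(u\ell).
\]
Together with (\ref{N}) and (\ref{est}), this gives
\[
\rho e^{kx}B=1+O(k\ell),\qquad e^{kx}N=O(\ell),\qquad
ke^{kx}X=\eps^{-1}+O(k\ell^2).
\]
Insertion into (\ref{A}) yields, uniformly in $x$,
\[
e^{kx}A=1+\frac k\eps\int_x^\infty(\sigma-\eps)\,dy+O(k^2).
\]
We separate the pole at $s=0$ with (\ref{id1}) and find
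\begin{align*}
\int qA&=1-k\int u+\frac k\eps\int h(\sigma-\eps)+O(k^2),\\
ksX(0)&=k\int qA+ks\int\big[(1-q)B-fN\big]=k+\frac s\eps+O(k^2),\\
N(0)&=\frac1s\int qA+\int(ue^{-sx}-q)B
=\frac1s\int qA+\int\frac{u-q}\rho+O(k).
\end{align*}
Now we set (\ref{D}) to zero. The leading order is $k/s=1$. In the next order we
use $\int\sigma u=1$ and $dx=dh/(\sigma u)$, and obtain
\begin{equation}
s=k-c_0k^2+O(k^3),\qquad
c_0=1+\frac2\eps-\int_0^1\frac{h-\rho}{\rho^2}\,dh .
\label{smallk}
\end{equation}

The correction is thus of order $k^2$, not of order $k^3$ as stated in \cite{AE}.
The part $c_0-2/\eps$ is the derivative, with respect to the far field, of the
potential jump $Q_0$ of \cite{Brau,BDE}. The part $2/\eps$ is due to the finite
conductivity behind the front. Corrections of this order have been studied by
formal solvability analysis in \cite{BDE}.

Since $\rho\le\min(h,\eps)$, the integral in (\ref{smallk}) is at least
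$(1-\eps)^2/(2\eps^2)$. Therefore $c_0\le(\eps^2+6\eps-1)/(2\eps^2)$. For
$\eps<0.16$, long waves grow \emph{faster} than on an equipotential interface.

\subsection{Asymptotics for large $k$}

Choose $\Lambda\ge1$ with $|\alpha_u|\le\Lambda$ and $|\alpha_{uu}|\le\Lambda^2$
on $[0,1]$, and let $s$ be a real growth rate. The constants in this subsection
depend only on a lower bound for $s+\eps$. The bounded solution of (\ref{lin3})
and the condition (\ref{lin4}) read
\begin{equation}
P=\frac{e^{-kx}}2+\frac12\int_0^\infty{\rm sgn}(x-y)\,e^{-k|x-y|}Q\,dy,\qquad
s=\frac12+\frac12\int e^{-kx}Q .
\label{poisson}
\end{equation}
In the norm $\|\cdot\|=\sup e^{-kx/2}|\cdot|$, Eqs.~(\ref{pl1}), (\ref{pl2}) and
(\ref{poisson}) give
\[
\|\sigma_1\|=O(\|\rho_1\|+\Lambda\|P\|),\qquad
\|\rho_1-e^{-sx}\|=O\Big(\frac{\|\sigma_1\|+\Lambda\|P\|}k\Big),\qquad
\|P-\tfrac12e^{-kx}\|=O\Big(\frac{\|Q\|}k\Big).
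\]
For sufficiently large $k/\Lambda$, it follows that $\|\sigma_1\|=O(\Lambda)$ and
that $\|\rho_1-1\|$, $\|P-e^{-kx}/2\|$ and $|s-1/2|$ are $O(\Lambda/k)$.

At $x=0$ we have $\sigma'+\sigma f_u=\gamma$ with $\gamma=1+\alpha_u(1)/2$. The
limiting form of (\ref{pl1}) and its bounded solution are
\[
x\bar\sigma'+\frac32\bar\sigma=1-\frac\gamma2e^{-kx},\qquad
\bar\sigma=\int_0^1\sqrt\tau\,\Big(1-\frac\gamma2e^{-kx\tau}\Big)d\tau .
\]
Both $\bar\sigma$ and $x\bar\sigma'$ are $O(\Lambda)$. Further,
$h-x=O(\Lambda x^2)$, the functions $\sigma,q,f$ equal $1+O(\Lambda x)$, and
$\sigma'+\sigma f_u=\gamma+O(\Lambda^2x)$. Since $\|x\|=O(1/k)$, inserting
$\bar\sigma$ into (\ref{pl1}) leaves a residual of norm $O(\Lambda^2/k)$. Hence
$\|\sigma_1-\bar\sigma\|=O(\Lambda^2/k)$. With
$\int_0^1\sqrt\tau\,d\tau/(1+\tau)=2-\pi/2$, Eq.~(\ref{poisson}) gives
\begin{equation}
s=\frac12-\frac{c_\infty}{2k}+O\Big(\frac{\Lambda^2}{k^2}\Big),\qquad
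c_\infty=\frac13+\Big(1-\frac\pi4\Big)\Big(1+\frac{\alpha_u(1)}2\Big).
\label{largek}
\end{equation}
For the Townsend law, $\alpha_u(1)=1/v$.

\subsection{The dispersion relation in weak fields}

For the Townsend law $\alpha(u)\le e^{-(1-u)/v}$, so $\eps\le v$. We now derive
(\ref{res4}) for any ionization law with small $\eps$. Define
\begin{equation}
s_*=\frac{\sqrt{k^2+2k}-k}2,\qquad
\mu(\beta)=\eps+\min\big(1,\sqrt{\eps\beta}\big),\qquad
\delta=\frac{\mu(k+s_*)}{s_*}.
\end{equation}
We show that, if $\delta$ is smaller than an absolute constant, there is exactly
one growth rate with $\re s\ge s_*/2$. It is real and simple, and
\begin{equation}
s=s_*\,[1+O(\delta)] .
\label{weak}
\end{equation}
All constants in this subsection are absolute. Since $s_*$ is comparable to
$\min(1,\sqrt k)$, the parameter $\delta$ is small precisely for
$\eps^2\ll k\ll1/\eps$.

From $hh'=\rho u\le\eps$ we get $h\le\sqrt{2\eps x}$. Together with $q=h'\le1$,
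this gives for $\beta>0$
\begin{equation}
\beta\int\sigma e^{-\beta x}\le\beta\int(q+\eps)e^{-\beta x}\le2\mu(\beta).
\label{mu}
\end{equation}

We use (\ref{weight}) with three weights, again writing $r=\re s$. The weight
$\omega=1$ gives $\int_x^\infty|B|\,dy\le Me^{-kx}/(kr)$. This bounds $|N|$ and
$|X|/2$. We insert it into (\ref{A}), integrate by parts, and use $f\le\sigma$
and (\ref{mu}):
\begin{equation}
|e^{kx}A-1|\le\frac Mr\int\big(1-e^{-2ky}\big)
\Big(|\sigma'|+\frac{|f'|}2\Big)dy\le\frac{5M\mu(k)}r .
\label{w1}
\end{equation}
In particular, $M\le2$ for $r\ge10\mu(k)$.

The weight $\omega=(q+\eps)e^{-\beta x}$ with $0\le\beta\le r/2$ satisfies
$(r+g)\omega+h\omega'\ge r\omega/2$, by (\ref{ident}). Therefore
\begin{equation}
\int ge^{-\beta x}|B|\le\frac{4M\mu(k+\beta)}{r(k+\beta)} .
\label{w2}
\end{equation}

The weight $\omega=e^{-ry}$ satisfies $(r+g)\omega+h\omega'\ge g\omega$. With
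(\ref{id2}) it gives $|s|\,u|N|\le2Me^{-kx}/(r+k)$. Since $f\le\sigma u$,
\begin{equation}
k\int f|sN|\le\frac{4M\mu(k)}r .
\label{w3}
\end{equation}

By (\ref{id1}) and (\ref{id2}), the dispersion function (\ref{D}) can be written
exactly as
\begin{equation}
2\cD=A(0)+k\int(A-gB-sfN)-\frac ks\int e^{-sx}(A-gB).
\end{equation}
Replacing $A$ by $e^{-kx}$ and dropping $B$ and $N$ gives $2\cD_*$, where
\[
\cD_*=1-\frac k{2s(s+k)}=\frac{(s-s_*)(s+s_*+k)}{s(s+k)} .
\]
The errors are controlled by (\ref{w1}), (\ref{w3}), and (\ref{w2}) with
$\beta=0$ and $\beta=r/2$. For $r\ge10\mu(k)$ we obtain
\begin{equation}
|\cD-\cD_*|\le{\rm const}\cdot
\left[1+\frac k{r(r+k)}\right]\frac{\mu(k+r)}r .
\label{err}
\end{equation}

The right-hand side decreases with $r$, and it is $O(\delta)$ at $r=s_*/2$. On the
other hand, $|\cD_*|\ge|s-s_*|/(s_*+|s-s_*|)$ in the right half plane. So every
zero with $r\ge s_*/2$ satisfies (\ref{weak}). By Rouch\'e's theorem on the circle
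$|s-s_*|=s_*/4$, there is exactly one such zero, counted with multiplicity. It is
real because $\cD(\bar s)=\overline{\cD(s)}$.

Two further statements follow. First, $\mu\le2$ for every ionization law, so
(\ref{err}) gives $\cD=1+O(1/r)$ for large $r$. The real parts of all growth
rates, including possible complex ones, are therefore bounded by an absolute
constant, uniformly in $k$ and in the ionization law.

Second, in sufficiently weak Townsend fields the largest real growth rate is not
monotonic in $k$. At $k=v^{-1/2}$ it tends to $1/2$ as $v\to0$, by (\ref{weak}).
For $v\le1$ one can take $\Lambda={\rm const}/v$ in Sec.~IV\,D, and the constants
there are uniform for growth rates $s\ge1/4$. Hence, for a large fixed $\lambda$,
Eq.~(\ref{largek}) shows that all real growth rates at $k=\lambda/v$ are below
$1/2-0.04/\lambda$, independently of $v$. For $k\to\infty$ the growth rate
returns to $1/2$.

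\subsection{Physical interpretation of the weak field result}

We return to the original units. For small $\eps$, the ionization takes place in
a thin sheet of electrons, and the plasma behind the sheet conducts poorly. A
perturbation $p$ of the field ahead of the sheet changes the ion density left
behind by $\alpha p$. The corresponding electrons stay in the sheet, so their
surface density changes by $\Sigma$, with $s\Sigma=v\alpha p$. The ions form a
trail $\alpha p\,e^{-sx/v}$. Sheet and trail together produce the field
\[
p=\frac\Sigma2-\frac{\alpha p}{2(k+s/v)} .
\]
This is $s(s+vk)=v^2\alpha k/2$, which is (\ref{res4}).

For $k\ll\alpha$, this growth rate exceeds the screening rate $\eps f$ of the
plasma as soon as $k\gg\eps^2\alpha$. The front then cannot stay equipotential,
although the wave length may be much larger than $1/\alpha$. The instability is
driven by the field dependence of the ionization.

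\section{Short waves on curved fronts}

\subsection{Proof of the conjecture for large $k$}

Consider any solution of (\ref{model}) for $0\le t\le T$ in $n=2$ or $3$
dimensions, of the type described in Sec.~III\,A. We assume that $\Omega(t)$ is
bounded, that $\Gamma(t)$ is a smooth family of closed surfaces with $u_\nu>0$,
and that $\sigma,\rho,\bu$ have bounded first derivatives that are continuous up
to $\Gamma$ from either side. No symmetry, stationarity or weak curvature is
required. We label the points of $\Gamma(t)$ by their initial positions along the
electron paths.

Let $\theta$ be a smooth real phase on $\Gamma(0)$ with $\nabla\theta\ne0$ almost
everywhere, and let $\eta_0\in L^2(\Gamma(0))$. We show that the solution of
(\ref{lin1})--(\ref{lin4}) with initial data $\eta=\eta_0e^{ik\theta}$ and
$\sigma_1=\rho_1=0$ satisfies
\begin{equation}
\eta(t)=\eta_0e^{ik\theta}\exp\int_0^t\frac{a+b}2\,dt'+o(1)
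\qquad\mbox{as }k\to\infty ,
\label{conj}
\end{equation}
where the remainder tends to zero in $L^2$, uniformly on $[0,T]$. This is the
conjecture of Sec.~IV\,F of \cite{AE}. The front is advected by its own Newtonian
field, as is the boundary of an aggregation patch \cite{BGLV}. For such patches a
related splitting into a local factor and a remainder has been used for the
curvature \cite{CM}. Here the densities are in addition variable and reacting.

Let $Y=(\eta,\sigma_1,\rho_1)$ lie in
$L^2(\Gamma)\times L^2(\Omega)\times L^2(\Omega)$. By (\ref{lin3}), $\phi_1$ is
the sum of a single layer potential and a volume potential. We use the following
standard facts of potential theory \cite{Kress,GT}.

The outer normal derivative of a single layer with $L^2$ density $\Sigma$ is
$\Sigma/2$ plus an integral operator applied to $\Sigma$. On a smooth surface the
kernel of this operator is $O(|{\bf r}-{\bf r}'|^{2-n})$, so the operator is
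compact on $L^2(\Gamma)$. The volume potential of an $L^2$ density lies in
$H^2_{\rm loc}$, so the trace of its gradient on $\Gamma$ also depends compactly
on the density. Both potentials have gradients in $L^2(\Omega)$. Consequently
\begin{equation}
\partial_\nu\phi_1^{\rm out}=\frac{\sigma\eta}2+\mathcal K(t)Y,\qquad
\|\nabla\phi_1\|_{L^2(\Omega)}\le{\rm const}\,\|Y\| ,
\end{equation}
where $\mathcal K(t)$ is compact and bounded uniformly on $[0,T]$. By
(\ref{jump}), the equation for the displacement becomes
\begin{equation}
d_t\eta=\frac{a+b}2\,\eta+\mathcal K(t)Y .
\label{eta}
\end{equation}

Equations (\ref{lin1}) and (\ref{eta}) are integrated along electron paths, and
(\ref{lin2}) at fixed position, starting at $t=0$ or at the arrival of the front.
All source terms are bounded in $L^2$ by a constant times $\|Y\|$. The boundary
value of $\rho_1$ adds $\int_\Gamma(\sigma f)^2|\eta|^2/u_\nu$ to the time
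derivative of $\|\rho_1\|^2$, and this is bounded by a constant times $\|Y\|^2$.
Iteration and Gronwall's inequality give a unique solution with
$\|Y(t)\|\le{\rm const}\,\|Y(0)\|$.

By the Riemann--Lebesgue lemma, $Y(0)$ tends weakly to zero as $k\to\infty$. The
solution operator is linear and bounded, so $Y(t)$ also tends weakly to zero for
each $t$. Compactness gives $\|\mathcal K(t)Y(t)\|\to0$, and dominated
convergence gives $\int_0^T\|\mathcal K(t)Y(t)\|\,dt\to0$. Integration of
(\ref{eta}) now proves (\ref{conj}).

\subsection{Physical interpretation of the amplification factor}

The factor in (\ref{conj}) can be evaluated. By (\ref{jump}),
$(a+b)/2=b+\sigma/2$. Outside the front $\nabla\cdot\bu=0$, so $-b$ is the surface
divergence of $\bu$. This is the relative rate at which the surface element
$d\Gamma$ is stretched. On the front $\rho=0$, and therefore
$d_t\sigma=\sigma(f-\sigma)$.

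Let $m(t)=\int_0^tf\,dt'=\int\alpha\,dl$ be the avalanche integral along the
electron path. Then $\sigma\exp\int_0^t\sigma\,dt'=\sigma(0)e^{m}$, and one more
integration gives
\begin{equation}
\exp\int_0^t\frac{a+b}2\,dt'=\frac{d\Gamma(0)}{d\Gamma(t)}
\left[1+\sigma(0)\int_0^te^{m(t')}dt'\right]^{1/2}.
\label{gain}
\end{equation}
If $\sigma$ is constant along the path, the last factor equals $e^{m/2}$. Short
ripples are then amplified by the square root of the avalanche gain and reduced
by the stretching of the surface. With the planar values $b=0$ and $\sigma=f$,
one recovers $e^{ft/2}$.

On a spherical front of radius $R$ and velocity $v$, the rate is
$\sigma/2-2v/R$, so short waves decay while $\sigma R<4v$. If the enclosed charge
is fixed, then $v\propto R^{-2}$ and $R\sim t^{1/3}$ \cite{corona}. For the
Townsend law $m(t)$ then converges. As long as the unperturbed front stays
regular, (\ref{gain}) behaves like $t^{-1/6}$ at late times. Curvature can thus
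reverse the sign of the short wave growth rate, as anticipated in \cite{AE}.

\section{Conclusions and outlook}

We have reduced the stability problem of the planar negative shock front to the
zeros of the function (\ref{D}), which is built from one adjoint mode. The
positivity of this mode for real $s$ gives instability at every wave number and
the bounds (\ref{res1}). Estimates that are uniform in the right half plane give
the uniqueness criterion (\ref{crit}). Beyond the asymptotes (\ref{old}), we have
derived the corrections (\ref{res3}) and the weak field law (\ref{res4}). They
show that the length $1/\alpha$ alone does not determine the dispersion curve; in
weak fields the wave numbers $\eps^2\alpha$ and $\alpha/\eps$ enter as well. On
curved fronts, short waves follow (\ref{conj}) and (\ref{gain}).

Three questions remain. First, we have not proved uniqueness at intermediate wave
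numbers in moderate or weak fields. There we have only the bounds of Secs.~IV\,A
and IV\,E and, within its range, the dominance of the mode (\ref{weak}). Second,
Sec.~V requires that the front advances everywhere, which excludes the stalling
flanks of a streamer channel. Third, all results are linear. They show that
electric screening makes the linearized evolution well posed, but they do not
decide whether a front stays smooth under the nonlinear dynamics.

\end{document}
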